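\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\Ver}{\mathtt{Ver}}
\newcommand{\Rep}{\mathtt{Rep}}
\newcommand{\Tilt}{\mathtt{Tilt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cC}{\mathcal{C}}

\title{Geometric reductivity of tensor categories via a Koszul complex}
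\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, the same for all primes, that the higher Verlinde categories are geometrically reductive. The argument also applies to any tensor category in positive characteristic that has moderate growth and enough projective objects.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p>0$. For symmetric tensor categories over $\bk$, the role that supervector spaces play in Deligne's theorem \cite{Del02} is expected to pass to the union $\Ver_{p^\infty}$ of the higher Verlinde categories of \cite{BE, BEO, AbEnv}. For finite tensor categories this was recently confirmed in \cite{CF, OA}. Commutative algebra over this base relies on two properties singled out in \cite{CAlg}. One is maximal nilpotence (MN), established for $\Ver_{p^\infty}$ in \cite{CEO2, CFNO}. The other is geometric reductivity (GR), which asks that every non-zero morphism $X\to\unit$ have a split symmetric power of positive degree. Our purpose is to give an elementary proof of the main result of Coulembier's paper \cite{GR}:

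\medskip

{\bf Theorem A.} {\em The category $\Ver_{p^\infty}$ is geometrically reductive for every prime $p$.}

\medskip

The case $p=2$ goes back to \cite[\S 9]{CEO2}, and \cite{GR} treats odd $p$ by a separate method. There, as in Haboush's work \cite{Ha} on reductive groups, the splitting is a determinant attached to a Steinberg module. The difficulty is that the defining functor $\Tilt\SL_2\to\Ver_{p^n}$ need not respect exterior powers. The relevant powers are computed in \cite{GR} using Kempf vanishing for general linear groups, a character computation that locates a restricted Steinberg module among the tensor ideals of $\Tilt\SL_2$, and Newton's extension \cite{Ne} of the defining functor.

We keep the idea of a determinant, but we allow any coefficient of the characteristic polynomial, and we never compute an exterior power. Take an epimorphism $P\to\unit$ with $P$ projective, and let $\Alt^jP$ be the image of the antisymmetriser on $P^{\otimes j}$. The proof has three steps.
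\begin{enumerate}
\item We have $\Alt^jP=0$ for large $j$, because $P$ is the image of a finite dimensional representation.
\item The objects $\Alt^jP$ form an exact Koszul complex ending in $\unit$. Hence some $\Alt^mP$ with $m>0$ has non-zero categorical dimension.
\item For any non-zero $X\to\unit$, a section of $P\otimes X\to P$ induces a section of $\Alt^mP\otimes\Sym^mX\to\Alt^mP$. Its normalised trace over $\Alt^mP$ splits $\Sym^mX\to\unit$.
\end{enumerate}
No modular representation theory is needed beyond the construction of $\Ver_{p^n}$. On the other hand, we do not recover the by-products of the computation in \cite{GR}, such as the explicit degree $m=p^{n-1}$.

Only the first step refers to $\Ver_{p^n}$. Replacing it by a result from \cite{CEO} gives:

\medskip

{\bf Theorem B.} {\em A tensor category over $\bk$ of moderate growth with enough projective objects is geometrically reductive. In particular, so is every finite tensor category over $\bk$.}

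\medskip

The finite case was raised as a question in \cite[Remark~3.1.7(3)]{CAlg}. It is now known, see \cite[\S 4.2]{CFNO}, as it follows from the conditional result \cite[Theorem~B]{GR}, the fibre functors of \cite{CF, OA} and the MN property of $\Ver_{p^\infty}$. Our proof uses none of these.

The ingredients have the following precedents. The powers $\Alt^j$ were used by Deligne in \cite{Del90}, and it is observed in \cite[Remark~4.2 and Example~4.5]{CEO} that their vanishing passes along symmetric monoidal functors that need not be exact. The homotopy in step (2) is the classical one for Koszul complexes. A stronger conclusion than that of step (2), namely invertibility of the last non-zero alternating power, is obtained in \cite{CFNO}; see \cite[Lemma~7.4.5]{CEO2} for the analogue for symmetric powers, which rests on the theory of finite Hopf algebras. We will not need invertibility. Step (3) is a categorical form of the classical use of characteristic polynomials in the invariant theory of finite group schemes, compare \cite[Lemma~4.1.3]{GR}.

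Section~\ref{sec:prel} fixes notation and lists the facts we use. Steps (2) and (3) are carried out in Section~\ref{sec:alt}. Theorems A and B are then deduced in Sections~\ref{sec:main} and~\ref{sec:gen}.

\section{Preliminaries}\label{sec:prel}

\subsection{Tensor categories}

\subsubsection{}\label{sec:facts}
By a {\bf tensor category} we mean an essentially small $\bk$-linear abelian rigid symmetric monoidal category $\cC$, with objects of finite length and with $\End(\unit)=\bk$. For $W\in\cC$ we write $\ev_W:W^\ast\otimes W\to\unit$ for the evaluation, and $\co_W:\unit\to W^\ast\otimes W$ for the coevaluation followed by the braiding. The {\bf dimension} of $W$ is the scalar $\dim W=\ev_W\circ\co_W\in\bk$.

We use three standard facts from \cite[Chapter~4]{EGNO}. The tensor product is exact in each variable. The object $\unit$ is simple, so that a non-zero morphism to $\unit$ is an epimorphism. Finally, $\dim$ is additive on short exact sequences.

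\subsubsection{Symmetric and alternating powers}
For $X\in\cC$, the braiding gives an action of the symmetric group $S_j$ on $X^{\otimes j}$. The {\bf symmetric power} $\Sym^jX$ is the object of coinvariants. The {\bf alternating power} $\Alt^jX$ is the image of
\[a_j=\sum_{\sigma\in S_j}\sgn(\sigma)\,\sigma\;:\;X^{\otimes j}\to X^{\otimes j}.\]
In particular $\Alt^0X=\unit$. These definitions also apply when $p=2$.

\subsubsection{Geometric reductivity}
For $f:X\to\unit$, the morphism $f^{\otimes m}$ descends to $\Sym^mf:\Sym^mX\to\unit$. As in \cite{CAlg}, we call $\cC$ {\bf geometrically reductive} if, whenever $f\neq0$, the morphism $\Sym^mf$ has a section for some $m>0$.

\subsection{Higher Verlinde categories}\label{sec:Ver}
Let $\Tilt\SL_2$ be the category of finite dimensional tilting modules for $\SL_2$ over $\bk$, with the usual symmetry of vector spaces. The tensor category $\Ver_{p^n}$, for $n\ge1$, is defined in \cite{BEO, AbEnv} as the abelian envelope of a quotient of $\Tilt\SL_2$. It therefore comes with a $\bk$-linear symmetric monoidal functor
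\[F:\Tilt\SL_2\to\Ver_{p^n}.\]
We need just one feature of the construction, see \cite[\S 4]{BEO}: {\em the category $\Ver_{p^n}$ has enough projective objects, and each of them is isomorphic to $F(T)$ for a tilting module $T$.}

The category $\Ver_{p^\infty}$ is the union of the chain of tensor subcategories $\Ver_p\subset\Ver_{p^2}\subset\cdots$ from \cite[Theorem~1.3]{BEO}.

\section{Some results on alternating powers}\label{sec:alt}

In this section $\cC$ is an arbitrary tensor category.

\subsection{The Koszul complex}

\begin{lemma}\label{lem:Koszul}
Every non-zero morphism $\varepsilon:V\to\unit$ in $\cC$ gives rise to an exact sequence
\[\cdots\to\Alt^3V\to\Alt^2V\to\Alt^1V\to\Alt^0V\to0.\]
\end{lemma}
\begin{proof}
The tensor powers of $V$ form a complex under the usual differential
\[d_j=\sum_{i=1}^j(-1)^{i-1}\,\id_V^{\otimes(i-1)}\otimes\varepsilon\otimes\id_V^{\otimes(j-i)}\;:\;V^{\otimes j}\to V^{\otimes(j-1)},\]
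where $d_0=0$. Separating the first summand gives
\begin{equation}\label{eq:Leibniz}
d_{j+1}+\id_V\otimes d_j\;=\;\varepsilon\otimes\id_{V^{\otimes j}}.
\end{equation}

We now pass to the quotients $\Alt^jV\cong V^{\otimes j}/K_j$, where $K_j=\ker a_j$. Let $c_i\in S_j$ move the $i$-th tensor factor to the front and preserve the order of the others. The $c_i$ represent the cosets of $S_1\times S_{j-1}$ in $S_j$ on one side, and their inverses do so on the other side. Thus, for $j\ge1$,
\[a_j\;=\;(\id_V\otimes a_{j-1})\circ\Big(\sum_{i=1}^j(-1)^{i-1}c_i\Big)\;=\;\Big(\sum_{i=1}^j(-1)^{i-1}c_i^{-1}\Big)\circ(\id_V\otimes a_{j-1}).\]
The first expression gives $(\varepsilon\otimes\id)\circ a_j=a_{j-1}\circ d_j$, so $d_j(K_j)\subset K_{j-1}$. The second gives $V\otimes K_{j-1}\subset K_j$. Consequently $d_j$ and the identity of $V^{\otimes(j+1)}$ induce morphisms
\[\partial_j:\Alt^jV\to\Alt^{j-1}V\qquad\mbox{and}\qquad\mu_j:V\otimes\Alt^jV\to\Alt^{j+1}V.\]
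We have $\partial_j\circ\partial_{j+1}=0$, and, with the convention $\Alt^{-1}V=0$, equation \eqref{eq:Leibniz} becomes
\[\partial_{j+1}\circ\mu_j+\mu_{j-1}\circ(\id_V\otimes\partial_j)\;=\;\varepsilon\otimes\id_{\Alt^jV}.\]

Restrict this identity to $V\otimes\ker\partial_j$. The second term on the left vanishes. The right-hand side has image $\ker\partial_j$, since $\varepsilon$ is an epimorphism. Hence $\ker\partial_j$ is contained in the image of $\partial_{j+1}$.
\end{proof}

\begin{corollary}\label{cor:dim}
If $V$ admits a non-zero morphism to $\unit$ and $\Alt^NV=0$, then $\dim\Alt^mV\neq0$ for some $0<m<N$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:Koszul} and additivity of the dimension, $\sum_{j=0}^{N-1}(-1)^j\dim\Alt^jV=0$ in $\bk$. The term with $j=0$ equals $1$, so another term is non-zero.
\end{proof}

\subsection{Sections from traces}

\begin{lemma}\label{lem:trace}
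Let $P\in\cC$ be projective and let $m>0$ be such that $\dim\Alt^mP\neq0$. Then $\Sym^mf$ has a section for every non-zero $f:X\to\unit$ in $\cC$.
\end{lemma}
\begin{proof}
As $P$ is projective, the epimorphism $\id_P\otimes f:P\otimes X\to P$ has a section $s$. The composite
\[t:\;P^{\otimes m}\xrightarrow{\;s^{\otimes m}\;}(P\otimes X)^{\otimes m}\cong P^{\otimes m}\otimes X^{\otimes m}\twoheadrightarrow P^{\otimes m}\otimes\Sym^mX\]
is then a section of $\id\otimes\Sym^mf$. The morphism $s^{\otimes m}$ is equivariant for the diagonal action of $S_m$ on $P^{\otimes m}\otimes X^{\otimes m}$, and $S_m$ acts trivially on $\Sym^mX$. Therefore
\[t\circ a_m=(a_m\otimes\id)\circ t.\]
It follows that $t$ maps the image $W:=\Alt^mP$ of $a_m$ into the image $W\otimes\Sym^mX$ of $a_m\otimes\id$. So $t$ restricts to a section $t':W\to W\otimes\Sym^mX$ of $\id_W\otimes\Sym^mf$. Its trace
\[\chi:\;\unit\xrightarrow{\;\co_W\;}W^\ast\otimes W\xrightarrow{\;\id\otimes t'\;}W^\ast\otimes W\otimes\Sym^mX\xrightarrow{\;\ev_W\otimes\id\;}\Sym^mX\]
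satisfies $\Sym^mf\circ\chi=\ev_W\circ\co_W=\dim W$. Hence $(\dim W)^{-1}\chi$ is a section of $\Sym^mf$.
\end{proof}

\begin{example}
Let $\cC=\Rep\, G$ for a finite group $G$, and let $P=\bk G$. Given $x\in X$ with $f(x)=1$, we can take $s(g)=g\otimes gx$. Then $\chi$ is the $m$-th elementary symmetric polynomial in the vectors $gx$, for $g\in G$. For $m=|G|$ this is the familiar invariant $\prod_g gx$.
\end{example}

\section{Main result}\label{sec:main}

\subsection{A criterion for geometric reductivity}

\begin{proposition}\label{prop:crit}
Suppose that a tensor category $\cC$ contains a projective object $P$ with a non-zero morphism to $\unit$ and with $\Alt^NP=0$ for some $N$. Then $\cC$ is GR.
\end{proposition}
\begin{proof}
Corollary~\ref{cor:dim} provides $m>0$ with $\dim\Alt^mP\neq0$, so Lemma~\ref{lem:trace} applies.
\end{proof}

\subsection{Application to higher Verlinde categories}

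\begin{theorem}\label{thm:GR}
For every prime $p$, the categories $\Ver_{p^n}$, for $n\ge1$, and $\Ver_{p^\infty}$ are GR.
\end{theorem}
\begin{proof}
By \S\ref{sec:Ver}, there is a tilting module $T$ such that $P=F(T)$ is projective in $\Ver_{p^n}$ and has $\unit$ as a quotient. Choose $N$ larger than the dimension of $T$ as a vector space. A tensor product of $N$ vectors from a basis of $T$ has a repeated factor, so $a_N$ is zero on $T^{\otimes N}$. Since $F$ is $\bk$-linear and symmetric monoidal, $a_N$ is also zero on $P^{\otimes N}$. Thus $\Alt^NP=0$, and $\Ver_{p^n}$ is GR by Proposition~\ref{prop:crit}.

Any morphism $X\to\unit$ in $\Ver_{p^\infty}$ lies, together with its symmetric powers, in one of the tensor subcategories $\Ver_{p^n}$. Hence $\Ver_{p^\infty}$ is GR as well.
\end{proof}

This completes the proof of Theorem~A.

\section{Geometric reductivity under moderate growth}\label{sec:gen}

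\subsection{Categories with enough projective objects}

Write $\ell(X)$ for the length of an object $X$. A tensor category has {\bf moderate growth} if, for each object $X$, the sequence $\ell(X^{\otimes j})$ grows at most exponentially. We use the following result, which is \cite[Proposition~4.7(3) and (6)]{CEO} and depends on the assumption $p>0$: {\em in a tensor category over $\bk$ of moderate growth, every object $X$ satisfies $\Alt^NX=0$ for some $N$.}

\begin{proof}[Proof of Theorem~B]
Let $\cC$ have moderate growth and enough projective objects, and choose an epimorphism $P\to\unit$ with $P$ projective. By the result just quoted, $\Alt^NP=0$ for some $N$. So $\cC$ is GR by Proposition~\ref{prop:crit}.

A finite tensor category has, by definition, enough projective objects and finitely many isomorphism classes of simple objects. It has moderate growth, since $\ell(X^{\otimes j})\le C^j$ for $C$ the maximum of $\ell(X\otimes L)$ over the simple objects $L$.
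\end{proof}

\end{document}
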